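\documentclass[a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\pic}{\operatorname{Pic}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title[Exceptional sequences via adjunction]{Exceptional sequences of invertible sheaves on rational surfaces via adjunction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two theorems of Hille and Perling. The first attaches a toric surface to a full exceptional sequence of invertible sheaves on a rational surface. The second says that a toric surface other than $\PP^2$ has a full strongly exceptional sequence of invertible sheaves exactly when it arises from a Hirzebruch surface by at most two rounds of blow-ups. Our proof of the second theorem does not use the torus action, and so establishes it for all rational surfaces, as had been conjectured.
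\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A full strongly exceptional sequence on a smooth complete variety $X$ identifies $D^b(X)$ with the derived category of a finite-dimensional algebra. For invertible sheaves on a rational surface, the relevant notions can be stated in terms of divisors.

\begin{definition*}
A sequence $E_1,\dots,E_n$ in $\pic(X)$ is \emph{exceptional} if $H^q(E_i-E_j)=0$ for all $q$ and all $i<j$. It is \emph{strongly exceptional} if also $H^q(E_j-E_i)=0$ for $q>0$ and $i<j$. It is \emph{full} if the sheaves $\cO(E_i)$ generate $D^b(X)$.
\end{definition*}

King conjectured that every smooth complete toric variety has a full strongly exceptional sequence of invertible sheaves. Hille and Perling disproved this for a surface \cite{HP06}, and then developed the theory of such sequences on rational surfaces \cite{HP11}. The structure theorem of that paper, \cite[Theorem 3.5]{HP11}, is the following.

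\begin{theorem*}[\ref{fan}]
A full exceptional sequence $E_1,\dots,E_n$ on a smooth complete rational surface $X$ canonically determines a smooth complete toric surface whose invariant prime divisors satisfy $D_i^2+2=\chi(E_{i+1}-E_i)$ for $1\le i\le n$. Here $E_{n+1}=E_1-K_X$.
\end{theorem*}

Most of \cite{HP11} is spent on its principal application, \cite[Theorem 8.2]{HP11}, which decides King's question for every toric surface. This is the toric case of the next statement.

\begin{theorem*}[\ref{main}]
A smooth complete rational surface $X\ne\PP^2$ has a full strongly exceptional sequence of invertible sheaves if and only if it arises from a Hirzebruch surface by at most two rounds of blow-ups, each in finitely many distinct points. If $X$ is toric, the blow-ups are equivariant.
\end{theorem*}

We prove both theorems from standard facts about surfaces. No result of \cite{HP11} is used. The larger saving is in the second theorem, whose original proof extends over Sections 4--10 of \cite{HP11}. It counts lattice points, classifies ``straightened'' divisors, treats four surfaces individually, and needs a further case analysis to bound the number of rounds. None of this is needed here. For arbitrary rational surfaces the statement was conjectured in \cite{HP11}; see \cite[Conjecture 1.1]{EXZ}. Elagin, Xu and Zhang \cite{EXZ}, continuing \cite{EL}, proved it for weak del Pezzo surfaces of degree at least $3$, partly by computer. We know of no earlier proof in general.

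The idea is to apply adjunction to the effective class $A=E_n-E_1$. Since $(K_X+A).A=-2$, some component $C$ of a member of $|A|$ has $(K_X+A).C<0$, and we can arrange that $C^2<0$. A restriction sequence bounds the degrees of \emph{all} the $E_i$ on $C$. These bounds exclude $C^2\le-3$. If $C^2=-2$, they show that reflection in $C$ preserves strong exceptionality, and this reflection makes $A$ smaller. If $C^2=-1$, then, apart from one easily handled case, $C$ is a difference $E_j-E_i$ involving one of the two ends of the sequence. We contract $C$ and repeat. The bound of two rounds comes from the two ends.

Several ingredients have earlier sources. Toric systems, their Gale duals, augmentations, the use of the class $A$, and the sequence which proves the ``if'' part of Theorem \ref{main} are due to Hille and Perling. Their structure theorem was generalized in \cite{Per,Via,Kuz}, and Kuznetsov \cite{Kuz} already uses the signature of the intersection form in this context. Our sign argument for it is the discrete nodal domain argument known from van der Holst's lemma; compare \cite{LS}. Looking for a $(-1)$-curve among the differences is the strategy of \cite{EL,EXZ}. Our reflections are induced by spherical twists, which Hochenegger \cite{Hoc} proposed as a way of reaching augmentations on toric surfaces. Their effect on a single divisor is noted in \cite[Section 3]{Zha}. Restriction to effective differences is also used in \cite{Ela,LZ}.

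Hille and Perling reach their Theorem 8.2 through a classification of sequences on toric surfaces, \cite[Theorem 8.1]{HP11}, in which no reflections occur. We neither use nor reprove that classification. Its place is taken by Theorem \ref{classification}, which allows reflections and holds on every rational surface. In this generality reflections cannot be omitted, by the counterexample in \cite{EXZ}. For the toric case see Example \ref{toricexample}.

\medskip
{\bf Overview.} Section \ref{systems} proves the structure theorem. Section \ref{operations} contains the restriction lemma and the operations on sequences. In section \ref{results} we state Theorem \ref{classification} and deduce Theorem \ref{main}. Section \ref{proofsection} proves Theorem \ref{classification}.

\medskip
{\bf Notation and general conventions.} Throughout, $X$ is a smooth complete rational surface over an algebraically closed field. We put $K=K_X$, $n=\rk\pic(X)+2$ and $\deg D=-K.D$. A full exceptional sequence gives a basis of $K_0(X)$, so it has length $n$. A \emph{strong sequence} is a strongly exceptional sequence of length $n$, not assumed to be full. We freely add a common class to all members of a sequence. A class and its pullback under a blow-up are denoted by the same letter. A $(-m)$-curve is a smooth rational curve of self-intersection $-m$.

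\section{The fan of an exceptional sequence}\label{systems}

Let $E_1,\dots,E_n$ be exceptional. Extend it by $E_{i+n}=E_i-K$, and put $A_i=E_{i+1}-E_i$ and $a_i=A_i^2$. The classes $A_i$, $i\in\Z/n\Z$, form the \emph{toric system} of the sequence. Their sum is $-K$.

\begin{lemma}\label{numerics}
If $D=E_j-E_i$ with $0<j-i<n$, then $H^*(-D)=0$ and $\chi(D)=\deg D=D^2+2$. Moreover $A_i.A_{i+1}=1$, and $A_i.A_j=0$ for $j\not\equiv i,i\pm1$.
\end{lemma}

\begin{proof}
We may assume $1\le i\le n$. The vanishing holds by definition if $j\le n$. If $j>n$, then $-D$ is Serre dual to $E_{j-n}-E_i$, and $j-n<i$. Riemann--Roch now gives the formula for $\chi(D)$. If $D$, $D'$ and $D+D'$ all satisfy this formula, then $D.D'=1$. Hence $A_i.(A_{i+1}+\dots+A_j)=1$ for $i<j\le i+n-2$, and the rest follows by subtraction.
\end{proof}

Let $N$ be the cokernel of $\pic(X)\to\Z^n$, $D\mapsto(A_i.D)_i$, and let $l_i\in N$ be the image of the $i$-th unit vector. Thus
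\begin{equation}\label{gale}
\sum_{i=1}^n(A_i.D)\,l_i=0\qquad\text{for all }D\in\pic(X).
\end{equation}

\begin{theorem}\label{fan}
For every exceptional sequence of length $n$, in particular for every full one, $N\cong\Z^2$ and $l_1,\dots,l_n$ are, in cyclic order, the primitive vectors of the fan of a smooth complete toric surface $Y$. Its invariant prime divisors satisfy $D_i^2=a_i=\chi(A_i)-2$, and $D_i\mapsto A_i$ defines an isometry $\pic(Y)\cong\pic(X)$.
\end{theorem}

\begin{proof}
Taking $D=A_i$ in \eqref{gale} gives
\begin{equation}\label{recursion}
l_{i-1}+a_il_i+l_{i+1}=0.
\end{equation}
So any two consecutive $l_i$ generate $N$. As $\rk N\ge2$, they form a basis. By \eqref{recursion} these bases all have the same orientation. Hence the $l_i$ advance by angles less than $\pi$ and go around the origin some number $w\ge1$ of times.

Choose a real linear form $m$ such that all $x_i=m(l_i)$ are nonzero. By \eqref{gale}, $\sum x_iA_i$ is numerically trivial. The indices with $x_i>0$ form $w$ pairwise non-adjacent cyclic intervals. For such an interval $I=\{p,\dots,q\}$ put $Z_I=\sum_{i\in I}x_iA_i$. Then
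\[
Z_I^2=-Z_I.\sum_{j\notin I}x_jA_j=-x_{p-1}x_p-x_qx_{q+1}>0.
\]
The $Z_I$ are mutually orthogonal, so $w=1$ by the Hodge index theorem. We therefore have a smooth complete fan, and $D_i^2=a_i$ by \eqref{recursion}.

The relations $\sum m(l_i)D_i=0$ of $\pic(Y)$ also hold for the $A_i$. So $D_i\mapsto A_i$ is well defined and preserves products. It is bijective because both lattices are unimodular of rank $n-2$.
\end{proof}

\section{Operations on strongly exceptional sequences}\label{operations}

Let $\cE=(E_1,\dots,E_n)$ be a strong sequence. A \emph{difference} is a class $E_j-E_i$ with $1\le i,j\le n$. No difference has higher cohomology, and $h^0(E_j-E_i)=\deg(E_j-E_i)$ for $i<j$. So the degrees of the $E_i$ are nondecreasing, and a nonzero difference is effective exactly when its degree is positive. Permuting members of equal degree gives another strong sequence, which we call a \emph{reordering}.

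Put
\[
A=E_n-E_1=-K-A_n.
\]
Then $\deg A>0$, so $A$ is effective. Otherwise $a_1=\dots=a_{n-1}=-2$, and \eqref{recursion} would give $0=l_n-l_0=n(l_1-l_0)$.

\begin{definition}
Members of $\cE$ of minimal degree are called \emph{lowest}, and those of maximal degree \emph{highest}. A difference $E_j-E_i$ of degree one is a \emph{lower step} if $E_i$ is lowest, and an \emph{upper step} if $E_j$ is highest. A \emph{step} is a difference of either kind.
\end{definition}

\begin{lemma}\label{steps}
If $R,R'$ are steps of the same kind and $R.R'=0$, then $R-R'$ is not effective.
\end{lemma}

\begin{proof}
Write $R=E_j-E_i$ and $R'=E_{j'}-E_{i'}$. The differences $U=E_j-E_{j'}$ and $V=E_i-E_{i'}$ have degree zero, so each is zero or has square $-2$. Since $\max(i,i')<\min(j,j')$, Lemma \ref{numerics} gives $U.V=0$. Then $U^2+V^2=(R-R')^2=-2$, so exactly one of $U,V$ vanishes. Thus $R-R'$ is a nonzero difference of degree zero.
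\end{proof}

The next lemma is our main tool.

\begin{lemma}\label{restriction}
Let $C$ be a prime component of a divisor $F\in|E_j-E_i|$.
\begin{enumerate}[(i)]
\item We have $C\cong\PP^1$ and $E_i.C-1\le E_p.C\le E_j.C+1$ for all $1\le p\le n$.
\item If $C^2=-1$ and $F.C<0$, then $F=C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $D$ be $E_p-E_i$ or $E_j-E_p$. Both $D$ and $D-F$ are differences, so $H^1(D)=H^2(D-F)=0$. Hence $H^1(\cO_F(D))=0$. As $F$ has dimension one, $H^1$ also vanishes for the quotient $\cO_C(D)$. The case $D=0$ shows that $C\cong\PP^1$, and the general case then says that $D.C\ge-1$.

(ii) The sheaf $\cO_C(C-F)$ has nonnegative degree. Its sections lift to $\cO(C-F)$ because $H^1(-F)=0$. So both $C-F$ and $F-C$ are effective classes, and $F=C$.
\end{proof}

For a $(-2)$-curve $B$, the reflection $s_B(D)=D+(D.B)B$ is an isometry of $\pic(X)$ fixing $K$.

\begin{lemma}\label{twist}
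Let $B$ be a $(-2)$-curve. If the numbers $E_p.B$ differ from each other by at most one, then $s_B(\cE)$ is a strong sequence. This is the case if $A.B<0$, and then $s_B(A)=A-B$.
\end{lemma}

\begin{proof}
Let $D$ be a difference. If $D.B=0$, then $s_B(D)=D$. If $D.B=\pm1$, then one of $\cO(D)$, $\cO(s_B(D))$ is a subsheaf of the other with quotient $\cO_B(-1)$, so the two have the same cohomology. If $A.B<0$, then $B$ is a component of every member of $|A|$, and Lemma \ref{restriction} gives $E_1.B-1\le E_p.B\le E_n.B+1\le E_1.B$.
\end{proof}

\begin{definition}
A \emph{twist} replaces $\cE$ by $s_B(\cE)$, where $B$ is a $(-2)$-curve with $A.B<0$. The \emph{rotation} of $\cE$ is the sequence $E_2,\dots,E_{n+1}$.
\end{definition}

Twists and reorderings do not change the numbers $\deg A_i$. The rotation is exceptional by Lemma \ref{numerics}, but it need not be strong.

Now let $X\to X'$ be the blow-up of a point $x$, with exceptional curve $C$. For a sequence $\cE'=(E'_1,\dots,E'_{n-1})$ on $X'$, its \emph{augmentation} at position $k$ is
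\begin{equation}\label{aug}
E'_1,\ \dots,\ E'_{k-1},\ E'_k-C,\ E'_k,\ E'_{k+1}-C,\ \dots,\ E'_{n-1}-C.
\end{equation}
In the toric system this inserts $C$ and subtracts it from its two neighbours. We call a class \emph{free at $x$} if it has a section which does not vanish at $x$.

\begin{lemma}\label{augmentation}
\begin{enumerate}[(i)]
\item The sequence \eqref{aug} is strong if and only if $\cE'$ is strong and $E'_j-E'_i$ is free at $x$ whenever $i\le k\le j$.
\item If $\cE'$ is full, then so is \eqref{aug}.
\item If a strong sequence has $A_k=C$ for some $k<n$, then it is of the form \eqref{aug}.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Subtracting earlier members of \eqref{aug} from later ones gives $C$, which imposes no condition, and for each $D=E'_j-E'_i$ with $i<j$ one or both of $D$ and $D-C$. The latter occurs exactly when $i\le k\le j$. Pullback preserves cohomology, and
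\[
H^*(X,C-D)=H^*(X',-D),\qquad H^*(X,D-C)=H^*(X',\mathcal I_x(D)).
\]
The higher cohomology of $\mathcal I_x(D)$ vanishes if and only if that of $D$ vanishes and $D$ is free at $x$.

(ii) The category generated by \eqref{aug} contains $\cO_C=\cO(E'_k)/\cO(E'_k-C)$, and hence all $\cO(E'_j)$. By \cite{Orl}, $\cO_C$ and the pullback of $D^b(X')$ generate $D^b(X)$.

(iii) Normalize so that $E_{k+1}=0$. By Lemma \ref{numerics}, the numbers $E_p.C$ are $0,\dots,0,1,0,1,\dots,1$, with the first $1$ in position $k$. Since $C^\perp=\pic(X')$, the claim follows.
\end{proof}

In (i) it suffices to test the cases $i=k$ and $j=k$, since sections can be multiplied.

\section{Strongly exceptional sequences on rational surfaces}\label{results}

For a chain of blow-ups $X=X_t\to\dots\to X_0$ we write $x_i\in X_{i-1}$ for the centres, and $R_i\in\pic(X)$ for the total transforms of the exceptional curves. Call a strong sequence \emph{adapted} if there is such a chain, with $X_0$ a Hirzebruch surface, along which the sequence is an iterated augmentation and for which all $R_i$ are steps.

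\begin{theorem}\label{classification}
Every strong sequence on $X\ne\PP^2$ can be made adapted by reorderings, twists and at most one rotation, in such a way that all intermediate sequences are strong.
\end{theorem}

The proof is given in section \ref{proofsection}. We first draw the main consequence.

\begin{theorem}\label{main}
A smooth complete rational surface $X\ne\PP^2$ has a full strongly exceptional sequence of invertible sheaves if and only if it arises from a Hirzebruch surface by at most two rounds of blow-ups, each in finitely many distinct points. If $X$ is toric, the blow-ups are equivariant.
\end{theorem}

\begin{proof}
Suppose that $X$ has a strong sequence. By Theorem \ref{classification} it has an adapted one. If $x_j$ is infinitely near to $x_i$, then $R_i-R_j$ is effective, so by Lemma \ref{steps} the steps $R_i$ and $R_j$ are not of the same kind. There are only two kinds, so no three centres lie successively over each other. We can therefore blow up first the centres which lie on $X_0$, and then all the others at once. On a toric surface every curve of negative self-intersection is invariant, so all contractions are equivariant.

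Conversely, let $x_1,\dots,x_s\in\FF_a$ be the centres of the first round and $x_{s+1},\dots,x_t$ those of the second. Let $P$ be the fibre class, $Q$ the class of a section with $Q^2=a$, and $M=Q+3P$. The classes $M$, $M-P$ and $M-2P$ are very ample. The sequence $0,P,M-P,M$ is strong, as one sees by pushing forward to $\PP^1$. It is full because $D^b(\FF_a)$ is generated by the pullback of $D^b(\PP^1)$ and its tensor product with $\cO(Q)$ \cite{Orl}. Augment at the first position during the first round, and at the last position during the second. This gives
\[
0,\ R_s,\ \dots,\ R_1,\ P,\ M-P,\ M-R_{s+1},\ \dots,\ M-R_t,\ M.
\]
The classes which have to be free at $x_j$ are $P$, $M-P$, $M$, the earlier $R_i$ of the same round, and, in the second round, $M-R_i$ for $i\le s$. Those $R_i$ are free at $x_j$ because the centres of one round are distinct. The other classes have no base points at all. By Lemma \ref{augmentation} the sequence is strong and full.
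\end{proof}

The following example is not needed for the proofs. It shows that reorderings alone do not suffice in Theorem \ref{classification}, even for a sequence on a toric surface which is not cyclic strongly exceptional in the sense of \cite{HP11}. So the normalization in \cite[Theorem 8.1]{HP11} has to include some further operation, as it does in the formulation of \cite{EXZ}.

\begin{example}\label{toricexample}
On $\FF_0$ blow up two points $x_1,x_2$ of a curve of class $Q$. Then blow up the points $x_3\in R_1$ and $x_4\in R_2$ on the strict transforms of the fibres of class $P$. The result is toric, and its only $(-1)$-curves are $R_3$ and $R_4$.

Augment the strong sequence $0,Q-P,Q,P+2Q$ at the positions $4,5,3,4$. The freeness conditions are immediate, except for $P+Q-R_1-R_3$, $P+Q-R_3$ and $P+Q-R_2-R_3$ at $x_4$. For these use the divisors
\[
(P-R_1-R_3)+Q,\qquad (P-R_1-R_3)+R_1+Q,\qquad (Q-R_1-R_2)+(R_1-R_3)+P.
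\]
The members of the resulting sequence have degree $0$ or $1$ on each of the disjoint $(-2)$-curves $P-R_1-R_3$ and $P-R_2-R_4$. Reflecting in both gives, by Lemma \ref{twist}, a strong sequence with toric system
\[
P+Q-\textstyle\sum R_i,\ \ R_1,\ \ R_2-R_1,\ \ P-R_2,\ \ Q-R_4,\ \ R_4-R_3,\ \ P-R_4,\ \ R_3+R_4-P.
\]
Here $A.R_3=A.R_4=2$, so neither curve is a difference, by Lemma \ref{restriction}(i). As $\deg A_8=0$, no reordering has a $(-1)$-curve in its toric system. The sequence is not cyclic strongly exceptional, because $A_8+A_1=Q-R_1-R_2$ is a $(-2)$-curve and so has $h^1=1$.
\end{example}

\section{Proof of Theorem \ref{classification}}\label{proofsection}

Call a strong sequence \emph{closed} if $A_n$ is a $(-1)$-curve and $\deg A_1=\deg A_{n-1}=0$. This is the case in which we will rotate.

\begin{proposition}\label{curve}
Let $\rk\pic(X)\ge3$. After twists and reorderings, either some step of $\cE$ is a $(-1)$-curve or $\cE$ is closed.
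\end{proposition}

\begin{proof}
Each twist lowers the degree of the effective class $A$ with respect to a fixed ample divisor. So after finitely many twists, $A.B\ge0$ for every $(-2)$-curve $B$.

Choose $F\in|A|$ with as many components as possible, counted with multiplicity. They are smooth rational curves by Lemma \ref{restriction}. We claim that they have negative self-intersection. Suppose that a component $C$ has $C^2=m\ge0$. Since $H^1(\cO_X)=0$, the system $|C|$ is base point free of dimension $m+1$. For $m=0$ or $1$ it defines a ruling or a birational morphism to $\PP^2$, so it has a non-integral member because $\rk\pic(X)\ge3$. For $m\ge2$ it has a member singular at a given point, which cannot be integral as its arithmetic genus is zero. Replacing $C$ by such a member contradicts the choice of $F$.

By Lemma \ref{numerics}, $(K+A).F=-2$. So some component $C$ of $F$ satisfies
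\[
0>(K+A).C=-2-C^2+A.C.
\]
Lemma \ref{restriction}(i) gives $A.C\ge-1$, which excludes $C^2\le-3$. The twists have excluded $C^2=-2$. Thus $C$ is a $(-1)$-curve and $A.C\le0$. If $A.C<0$, then $C=A$ by Lemma \ref{restriction}(ii), and this is a step.

So let $A.C=0$, and normalize $\cE$ so that the numbers $d_p=E_p.C$ satisfy $d_1=d_n=0$. Then $|d_p|\le1$ for all $p$, by Lemma \ref{restriction}(i). If $d_p=-1$ and $E_p$ is not lowest, then $E_p-E_1$ is effective and negative on $C$. By Lemma \ref{restriction}(ii) it equals $C$, so $C$ is a lower step. Likewise, if $d_p=1$ and $E_p$ is not highest, then $C=E_n-E_p$ is an upper step.

In the remaining case we can reorder so that
\[
(d_1,\dots,d_n)=(\underbrace{-1,\dots,-1}_{r},0,\dots,0,\underbrace{1,\dots,1}_{s}),\qquad r,s\ge0.
\]
Some lowest member and some highest member have $d_p=0$. So $E_{r+1}$ is lowest and $E_{n-s}$ is highest, which means that $a_i=-2$ for $1\le i\le r$ and for $n-s\le i<n$. By \eqref{recursion},
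\[
l_r=l_n+r(l_1-l_n),\qquad l_{n-s}=l_n+s(l_{n-1}-l_n).
\]
We have $A_i.C=d_{i+1}-d_i$ for $i<n$, and $\sum_{i=1}^nA_i.C=1$. Hence \eqref{gale} for $D=C$ reads $l_r+l_{n-s}=l_n$; this is also correct if $r$ or $s$ is zero. Substituting, and using $l_{n-1}=-l_1-a_nl_n$, we get
\[
(r-s)\,l_1=(r+s+sa_n-1)\,l_n.
\]
As $l_1,l_n$ are independent, $r=s$ and $r(a_n+2)=1$. So $r=s=1$ and $a_n=-1$. Now $C$ and $A_n$ have the same product with every $A_i$. The $A_i$ generate $\pic(X)$, so $C=A_n$ and $\cE$ is closed.
\end{proof}

For the induction we need to pass from a contraction back to $X$.

\begin{lemma}\label{lifting}
Let the strong sequence $\cE$ be the augmentation \eqref{aug} of $\cE'$.
\begin{enumerate}[(i)]
\item The augmentation at position $k$ of a reordering or twist of $\cE'$ is a reordering or twist of $\cE$.
\item Every step of $\cE'$ is a step of $\cE$.
\item If $\cE'$ is closed, then $\cE$ can be made closed by reorderings and twists.
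\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{augmentation}(i), $E'_j-E'_i$ is free at $x$ for $i\le k\le j$. In particular $A'=E'_{n-1}-E'_1$ is free at $x$, and $E'_k$ is the only member of $\cE'$ of its degree.

(i) A reordering of $\cE'$ fixes $E'_k$ and permutes the members on either side of it among themselves. So it induces a reordering of $\cE$. A $(-2)$-curve $B\subset X'$ with $A'.B<0$ lies in the base locus of $|A'|$, and hence misses $x$. Its preimage is a $(-2)$-curve with $B.C=0$ and $A.B=A'.B<0$, and $s_B$ commutes with \eqref{aug}.

(ii) Negating and reversing a sequence exchanges lower and upper steps and preserves the form \eqref{aug}. So consider a lower step $R=E'_j-E'_i$. Each of $E'_1,\dots,E'_j$ has the degree of $E'_i$ or of $E'_j$. As $E'_k$ is alone in its degree, either $k\ge j$ or $k=i=1$. In the first case $E'_i$ and $E'_j$ belong to $\cE$, and $E'_i$ is still lowest. In the second, $R=(E'_j-C)-(E'_1-C)$, and $E'_1-C$ is the first member of $\cE$.

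(iii) Neither end of $\cE'$ is alone in its degree, so $2<k<n-2$. Hence $A_1$ and $A_{n-1}$ are pullbacks of classes of degree zero, and $A_n$ is the pullback of a $(-1)$-curve $C'\subset X'$. If $x\notin C'$, then $\cE$ is closed. Otherwise $B=A_n-C$ is a $(-2)$-curve with $A_1.B=A_{n-1}.B=A.B=1$. Thus $(E_{n-1}-E_2).B=-1$. Exchange $E_1$ with $E_2$ and $E_{n-1}$ with $E_n$, twist in $B$, and exchange back. The result is $s_B(\cE)$, which is closed because $s_B(A_n)=C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classification}]
We first show by induction on $\rk\pic(X)$ that twists and reorderings make $\cE$ adapted or closed. In rank two, $X$ is a Hirzebruch surface and $\cE$ is adapted. In higher rank, Proposition \ref{curve} lets us assume that a step $C=E_j-E_i$ is a $(-1)$-curve. Since it has degree one, we can reorder so that $j=i+1$. By Lemma \ref{augmentation}, $\cE$ is then the augmentation of a strong sequence $\cE'$ on the contraction of $C$. By induction and Lemma \ref{lifting}(i), we may assume that $\cE'$ is adapted or closed. The class $C$ is still a step, because its position and the numbers $\deg A_p$ have not changed. Parts (ii) and (iii) of Lemma \ref{lifting} complete the induction.

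It remains to treat a closed sequence. Put $C=A_n$, so that $E_{n+1}=E_n+C$. By Lemma \ref{numerics}, $(E_{n+1}-E_j).C$ is $0$ for $1<j<n$ and $-1$ for $j=n$. The exact sequences
\[
0\longrightarrow\cO(E_n-E_j)\longrightarrow\cO(E_{n+1}-E_j)\longrightarrow\cO_C(E_{n+1}-E_j)\longrightarrow0
\]
therefore show that the rotation $E_2,\dots,E_{n+1}$ is strong. Its last two members have different degrees, so twists and reorderings cannot make it closed. By the first paragraph, they make it adapted.
\end{proof}

\end{document}
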